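\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\title[Dimension and cofinality]{Dimension and cofinality:\\ from partial orders to filtered categories to all the alephs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergfalk strengthened Mitchell's theorem on cohomological dimension by showing that $\omega_n$ is the first ordinal without an $n$-dimensional tail-acyclic simplicial complex. We determine exactly which partial orders carry such a complex: those of cofinality $\aleph_\xi$ and cellularity $k$ with $\xi+k\leq n$. The tails can then all be made collapsible. We also carry the theorem past $\aleph_\omega$. If the principal tails of an $n$-dimensional complex on a directed set have Betti numbers at most $\aleph_\alpha$, then its cofinality is at most $\aleph_{\alpha+n}$, and this bound is attained for all $\alpha$ and $n$. The same sharp bound governs piercing numbers in $n$-dimensional complexes and inverse systems of projective dimension $n$. As a consequence, Mitchell's theorem holds for every filtered category. All results are theorems of $\mathsf{ZFC}$.
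\end{abstract}

\subjclass[2020]{03E05, 18G20, 05E45}
\keywords{cohomological dimension, cofinality, collapsible complex, filtered category, piercing number}

\maketitle
\tableofcontents

\section{Introduction}

Mitchell proved in 1972 that a linear order of cofinality $\aleph_n$ has cohomological dimension $n+1$, and a year later he proved the same for directed sets \cite{M72,M73}. The upper bound is Goblot's \cite{Goblot}, and the method behind the lower bound goes back to Osofsky \cite{Osofsky}. Bergfalk gave the theorem a stronger, geometric form. He calls an $n$-dimensional simplicial complex on an ordinal $\gamma$ \emph{tail-acyclic} if it has a complete $(n-1)$-skeleton and its restriction to each interval $[\alpha,\gamma)$ is acyclic. He proves that for $n\geq1$ such complexes exist on the ordinals of cofinality less than $\aleph_n$, and not on $\omega_n$ \cite[\S\S3--6]{B}.

This theorem concerns only ordinals, it says nothing about complexes whose tails have some homology, and it cannot distinguish cardinals beyond $\aleph_\omega$. We remove all three restrictions.

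A \emph{tail} of a partial order $P$ is a nonempty upward closed subset; the tails $P_{\geq p}$ are \emph{principal}. The \emph{cellularity} $c(P)\in\{1,2,\dots,\infty\}$ is the supremum of the sizes of finite subsets of $P$ in which no two elements have a common upper bound. Thus $P$ is directed if and only if $c(P)=1$. Finite cofinalities are all denoted $\aleph_{-1}$.

\begin{thmA}
Let $P$ be a partial order of cofinality $\aleph_\xi$ and let $n\geq1$. The following are equivalent.
\begin{enumerate}
\item $\xi$ and $c(P)$ are finite, and $\xi+c(P)\leq n$.
\item There is a simplicial complex on $P$ of dimension at most $n$, with a complete $(n-1)$-skeleton, whose restriction to every tail is collapsible.
\item There are a field and a simplicial complex on $P$ of dimension at most $n$ whose restriction to every tail is acyclic over that field.
\end{enumerate}
\end{thmA}

For ordinals this contains Bergfalk's theorem, with collapsibility in place of acyclicity in its positive half and no hypothesis on the skeleton in its negative half.

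The second theorem allows tails to have homology. Fix a nonzero left noetherian ring $R$, such as $\mathbb{Z}$ or a field. Call an $R$-module \emph{$\kappa$-small} if it is generated by fewer than $\kappa$ elements, and call a complex $\kappa$-small if its total homology over $R$ is. The \emph{piercing number} of a family of nonempty sets is the least size of a set meeting all of them. We write $\kappa^{+n}$ for the $n^{\mathrm{th}}$ successor of $\kappa$.

\begin{thmB}
Let $\kappa$ and $\mu$ be infinite cardinals, with $\kappa$ regular, and let $n\geq0$. The following are equivalent.
\begin{enumerate}
\item $\mu<\kappa^{+n}$.
\item Some directed set of cofinality $\mu$ carries a simplicial complex of dimension at most $n$ whose restriction to every principal tail is $\kappa$-small.
\item Some CW complex of dimension at most $n$ has a downward directed family of nonempty $\kappa$-small subcomplexes with piercing number $\mu$.
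\item Some filtered category of cofinality $\mu$ indexes an inverse system of $\kappa$-small $R$-modules which is not pro-zero and has projective dimension at most $n$.
\end{enumerate}
\end{thmB}

The case $\kappa=\aleph_0$ shows that the obstruction at $\aleph_n$ persists when acyclicity is weakened to finiteness of Betti numbers. The case $\kappa=\aleph_{\alpha+1}$ shows that $\aleph_{\alpha+n}$ is exactly the largest cofinality reachable in $n$ dimensions with Betti numbers at most $\aleph_\alpha$. This is a stepping-up principle of the kind sought in \cite[Question 9.2]{B}. Ordinals do not suffice for it: we show that on a regular cardinal $\mu\geq\aleph_n$, \emph{every} $n$-dimensional complex has a tail with a Betti number equal to $\mu$ (Corollary \ref{ordinals}). Item (3) may be compared with the finite Helly-type theorems of \cite{GPPTW}, whose hypotheses are also bounds on Betti numbers.

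The argument for item (4) extends Mitchell's theorem itself.

\begin{thmC}
Let $\cC$ be a small filtered category of cofinality $\aleph_\xi$. Over every nonzero ring, the cohomological dimension of $\cC$ is $\xi+1$ if $\xi$ is finite, and is infinite otherwise.
\end{thmC}

The case of dimension zero is due to Laudal \cite{Laudal}. The upper bound can be deduced from Goblot's by passing to a cofinal directed set, but that passage gives no lower bound. We have not found the lower bound in the literature. For a recent refinement of Goblot's theorem in another direction, see \cite{LM}.

The paper is organized as follows. Section \ref{background} fixes conventions. Section \ref{construction} builds the complexes of Theorem A, by a recursion modeled on the compounded $C$-sequences of \cite[\S4]{B}. Section \ref{lower} proves one proposition from which all our lower bounds follow. Section \ref{filtered} applies it to filtered categories and proves Theorem C. Section \ref{sharp} constructs the examples which complete Theorem B. Section \ref{conclusion} records what we leave open.

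\section{Background and conventions}\label{background}

\subsection{Partial orders}
Partial orders are nonempty. Two elements are \emph{incompatible} if they have no common upper bound. A tail of a directed set is cofinal in it, and so is directed and has the same cofinality. The following decomposition is classical.

\begin{lem}\label{decomposition}
Let $c(P)=k$ be finite, let $a_1,\dots,a_k$ be pairwise incompatible, and put $E_i=P_{\geq a_i}$. Then each $E_i$ is directed, $\cf(P)=\max_i\cf(E_i)$, and $P$ has a partition into directed sets $D_1,\dots,D_k$ with $E_i$ cofinal in $D_i$.
\end{lem}

\begin{proof}
Two incompatible elements of $E_i$ could replace $a_i$, contradicting $c(P)=k$. So $E_i$ is directed. Likewise each $p\in P$ is compatible with some $a_i$; put $p$ in $D_i$ for the least such $i$. Then $E_i$ is a cofinal subset of $D_i$. Finally, $\bigcup_iE_i$ is cofinal in $P$, and each cofinal subset of $P$ meets $E_i$ cofinally.
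\end{proof}

\subsection{Simplicial complexes and collapses}
A \emph{simplicial complex on $V$} is a family of finite subsets of $V$ which is closed under subsets and contains $\varnothing$ and all singletons. It has a \emph{complete $(n-1)$-skeleton} if it contains all subsets of size at most $n$. We write $\Sigma V$ for the complex of all finite subsets of $V$, and $\cA|_W=\{\sigma\in\cA\mid\sigma\subseteq W\}$ for any family $\cA$ of sets.

\begin{defin}
A family $\cA$ of finite sets is \emph{paired} if it has a well-ordered partition into pairs $\{\sigma,\sigma\cup\{x\}\}$, with $x\notin\sigma$, such that whenever $\rho\subseteq\tau$ are in $\cA$, the pair containing $\rho$ comes no later than the pair containing $\tau$. The empty family is paired. A simplicial complex is \emph{collapsible} if it is paired.
\end{defin}

In a collapsible complex the first pair is $\{\varnothing,\{v\}\}$ for some vertex $v$, and each later pair is added by an elementary expansion. So the complex is contractible, and for finite complexes the definition is the usual one. The next lemma is the patchwork principle of discrete Morse theory \cite[Chapter 11]{Kozlov}.

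\begin{lem}\label{patchwork}
If some order-preserving map from $(\cA,\subseteq)$ to a well-founded partial order has paired fibers, then $\cA$ is paired.
\end{lem}

\begin{proof}
Extend the target to a well-order, and concatenate the lists of pairs of the fibers.
\end{proof}

\subsection{Filtered categories and inverse systems}
A small category $\cC$ is \emph{filtered} if every finite diagram in it has a cocone. An arrow $h$ \emph{merges} parallel arrows $f,g$ if $hf=hg$. A functor $u:\cD\to\cC$ between filtered categories is \emph{cofinal} if $\operatorname{colim}_d\cC(c,u(d))$ is a singleton for each $c$. Equivalently, every object has an arrow to some $u(d)$, and any two parallel arrows into $u(d)$ are merged by the image of an arrow of $\cD$ out of $d$. Cofinal functors compose. The \emph{cofinality} $\cf(\cC)$ is the least number of arrows in a cofinal filtered subcategory, again written $\aleph_{-1}$ if finite. For directed sets this is the usual notion.

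An \emph{inverse system} of $S$-modules over $\cC$ is a contravariant functor $\mathbf{M}$ from $\cC$ to left $S$-modules. It is \emph{pro-zero} if each object is the domain of an arrow $f$ with $\mathbf{M}(f)=0$. Direct sums of the systems $S[\cC(-,c)]$ are called \emph{free}, and are projective. The \emph{cohomological dimension} of $\cC$ over $S$ is the projective dimension of the constant system $\mathbf{\Delta}(S)$. It equals the supremum of those $j$ for which the functor $\lim^j$ is nonzero.

\section{Tail-collapsible simplicial complexes}\label{construction}

In this section we prove that (1) implies (2) in Theorem A. The main work concerns faces which meet each of finitely many directed sets in a nonempty chain.

\subsection{Frames}
\begin{defin}
A \emph{frame} is a disjoint union $Q=D_1\sqcup\dots\sqcup D_k$ of $k\geq1$ directed sets, its \emph{components}, with no comparabilities between different components. A \emph{cell} of $Q$ is a finite subset $\sigma$ meeting each component in a nonempty chain. Its \emph{rank} is $\rk\sigma=|\sigma|-k$, and cells of rank $0$ are \emph{points}.

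A family $\cA$ of cells \emph{collapses} if it contains every cell which is a subset of one of its members, and $\cA\setminus\{v\}$ is paired for some point $v\in\cA$.
\end{defin}

\begin{lem}\label{reroot}
If $\cA$ collapses, then $\cA\setminus\{w\}$ is paired for every point $w\in\cA$.
\end{lem}

\begin{proof}
A cell of rank $1$ contains exactly two points; view it as an edge between them. In a pairing of $\cA\setminus\{v\}$, each point other than $v$ is paired with an edge leading to $v$ or to a point listed earlier. These edges form a spanning tree on the points of $\cA$. Now pair each point other than $w$ with the first edge of its path to $w$ in this tree. List these pairs in order of distance from $w$, and then list the old pairs containing no point, in their old order.
\end{proof}

\begin{prop}\label{frames}
For each frame $Q$ and $m\geq0$ there is a family $T^m(Q)$ of cells of rank at most $m$, containing all cells of rank less than $m$, such that $T^m(Q)|_W$ collapses in each of the following cases:
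\begin{enumerate}
\item[(a)] $W=Q$;
\item[(b)] $\cf(Q)<\aleph_m$, and $W$ is a tail meeting every component.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\mu=\cf(Q)$, for all $m$ and all numbers of components at once. Closure under subcells will be automatic from the conditions on rank.

Suppose first that $\mu$ is finite. Then each $D_i$ has a maximum $a_i$; put $a=\{a_1,\dots,a_k\}$. For a cell $\sigma\neq a$, let $i(\sigma)$ be the least $i$ such that $\sigma\setminus a$ meets $D_i$. The pairs $\{\sigma\setminus\{a_{i(\sigma)}\},\,\sigma\cup\{a_{i(\sigma)}\}\}$ partition the cells other than $a$. Let $T^m(Q)$ consist of $a$ and the members of those pairs whose larger member has rank at most $m$. Each relevant $W$ contains $a$, so $T^m(Q)|_W\setminus\{a\}$ is a union of pairs. They are the fibers of the map $\sigma\mapsto(\sigma\setminus a,\,\sigma\cup\{a_{i(\sigma)}\})$, which preserves order when the target is ordered lexicographically by inclusion. Lemma \ref{patchwork} applies.

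Now let $\mu$ be infinite. If $m=0$ then (b) does not occur, and we let $T^0(Q)$ consist of any one point. So assume $m\geq1$.

\medskip\noindent\emph{The filtration.}
Each $D_i$ is the union of a continuous nondecreasing $\mu$-sequence of directed, downward closed sets of cofinality less than $\mu$. For $\mu=\omega$, use a cofinal sequence. For $\mu>\omega$, enumerate a cofinal set in type $\mu$, allowing repetitions, close the nonempty initial segments of the enumeration under a fixed upper-bound function, and take downward closures.

Advance these sequences one component at a time and delete repetitions. We obtain a continuous increasing sequence of frames $I_\alpha$ with union $Q$. Each is downward closed, meets every component, and has cofinality less than $\mu$. Each $U_\alpha=I_{\alpha+1}\setminus I_\alpha$ is nonempty and lies in a single component.

\medskip\noindent\emph{The construction.}
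Fix $\alpha$, and let $D$ be the component containing $U_\alpha$. For cells $\tau$ of $I_\alpha$, put
\[
J_\alpha=U_\alpha\cup(I_\alpha\setminus D),\qquad U_{\alpha,\tau}=\{u\in U_\alpha\mid u>\max(\tau\cap D)\}.
\]
Both $U_\alpha$ and $U_{\alpha,\tau}$ are tails of the directed set $I_{\alpha+1}\cap D$. So $J_\alpha$ is a frame with $k$ components, $U_{\alpha,\tau}$ is a frame with one, and both have cofinality less than $\mu$.

The cells of $I_{\alpha+1}$ which are not cells of $I_\alpha$ are of two kinds. The first are the cells of $J_\alpha$. The second are the sets $\tau\cup\rho$ with $\tau$ a cell of $I_\alpha$ and $\rho$ a cell of $U_{\alpha,\tau}$; such a set has rank $\rk\tau+\rk\rho+1$. For $\tau\in T^{m-1}(I_\alpha)$ write $L_\tau=T^{m-1-\rk\tau}(U_{\alpha,\tau})$, and define
\begin{align*}
N_\alpha&=T^m(J_\alpha)\cup\{\tau\cup\rho\mid\tau\in T^{m-1}(I_\alpha),\ \rho\in L_\tau\},\\
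T^m(Q)&=T^m(I_0)\cup\bigcup_\alpha N_\alpha.
\end{align*}
By the rank formula, $T^m(Q)$ contains no cell of rank above $m$ and every cell of rank below $m$.

\medskip\noindent\emph{The collapse.}
Let $W$ be as in (a) or (b), and let $\beta$ be least such that $W\cap I_\beta$ meets every component. By continuity, $\beta$ is $0$ or a successor $\gamma+1$. Accordingly $T^m(Q)|_{W\cap I_\beta}$ is $T^m(I_0)|_W$ or $T^m(J_\gamma)|_W$, and it collapses by induction. By Lemma \ref{patchwork}, it remains to show that $N_\alpha|_W$ is paired for each $\alpha\geq\beta$.

In case (b) we have $\cf(I_\alpha)<\mu\leq\aleph_{m-1}$. So in both cases $T^{m-1}(I_\alpha)|_W$ collapses by induction. Fix a point $v$ of it and a pairing of its other cells. For each of its cells $\tau$ we have $U_{\alpha,\tau}\subseteq W$, so $L_\tau|_W=L_\tau$, and this family collapses by (a).

Send $\sigma\in N_\alpha|_W$ to a new least element $0$ if $\sigma\in T^m(J_\alpha)$ or $\sigma\cap I_\alpha=v$, and otherwise to the pair containing $\sigma\cap I_\alpha$. This map preserves order. We pair its fibers using Lemma \ref{reroot}.

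Consider the fiber over a pair $\tau\subset\tau'$. Choose a point $\{u\}\in L_{\tau'}$. It lies in $L_\tau$ too, because $U_{\alpha,\tau'}\subseteq U_{\alpha,\tau}$ and $m-1-\rk\tau\geq1$. List first the pair $\{\tau\cup\{u\},\tau'\cup\{u\}\}$. Then list the remaining sets $\tau\cup\rho$ according to a pairing of $L_\tau\setminus\{\{u\}\}$, and then the remaining sets $\tau'\cup\rho$ in the same way.

Consider the fiber over $0$. Choose a point $\{u\}\in L_v$ and put $w=(v\setminus D)\cup\{u\}$. This is a point of $T^m(J_\alpha)|_W$, so $W$ meets every component of $J_\alpha$ and that family collapses. List first the pair $\{w,v\cup\{u\}\}$, then a pairing of $T^m(J_\alpha)|_W\setminus\{w\}$, and then the remaining sets $v\cup\rho$ according to a pairing of $L_v\setminus\{\{u\}\}$.

In both lists no set is in an earlier pair than one of its subsets. So $N_\alpha|_W$ is paired.
\end{proof}

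\subsection{From frames to complexes}
\begin{proof}[Proof of Theorem A, $(1)\Rightarrow(2)$]
Let $k=c(P)$. Partition $P$ as in Lemma \ref{decomposition} and forget the comparabilities between different parts. The result is a frame $Q=D_1\sqcup\dots\sqcup D_k$ of cofinality $\aleph_\xi$, and every tail of $P$ is a tail of $Q$. So it suffices to treat $Q$.

Call a finite set \emph{split} if it meets each $D_i$ in a possibly empty chain. For nonempty $s\subseteq\{1,\dots,k\}$ let
\[
\cA_s=T^{n+1-|s|}\Big(\bigsqcup_{i\in s}D_i\Big).
\]
Since $n+1-|s|\geq\xi+1$, case (b) of Proposition \ref{frames} applies to this family. Put $\cA_\varnothing=\{\varnothing\}$ and $K_0=\bigcup_s\cA_s$. Then $K_0$ consists of split sets of size at most $n+1$ and contains all split sets of size at most $n$.

Let $W$ be a tail, and fix $j$ with $W\cap D_j\neq\varnothing$. Send $\sigma\in K_0|_W$ to $\{i\neq j\mid\sigma\cap D_i\neq\varnothing\}$. A nonempty fiber has the form $\cA_s|_W\cup\cA_{s\cup\{j\}}|_W$, where $W$ meets all the components involved. Choose a point $v'$ of the second family. Then $v=v'\setminus D_j$ is a point of the first, or is $\varnothing$ if $s=\varnothing$. Using Lemma \ref{reroot}, list $\{v,v'\}$, then the rest of the first family, and then the rest of the second. By Lemma \ref{patchwork}, $K_0|_W$ is collapsible.

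We now complete the skeleton. If $\sigma$ is not split, let $i=i(\sigma)$ be least such that $\sigma\cap D_i$ is not a chain. Remove the maximum of $\sigma\cap D_i$ from $\sigma$, and repeat as long as a maximum exists. Call what remains the \emph{stem} $\tau$ of $\sigma$. The sets with stem $\tau$ are exactly the sets $\tau\cup\rho$, where $\rho$ is a possibly empty finite chain in the directed set $B_\tau$ of upper bounds of $\tau\cap D_i$. Let
\[
K=K_0\cup\big\{\tau\cup\rho\ \big|\ \tau\text{ is a stem},\ |\tau|\leq n,\ \rho\in\{\varnothing\}\cup T^{n-|\tau|}(B_\tau)\big\}.
\]
This family contains every set of size at most $n$ and none of size above $n+1$. So it is a complex of dimension at most $n$ with a complete $(n-1)$-skeleton.

Send the split members of $K|_W$ to a least element, and send any other $\sigma$, with stem $\tau$, to $(k-i(\sigma),\tau)$. This preserves order when the target is ordered lexicographically. Indeed, if $\sigma'\subseteq\sigma$ are not split then $i(\sigma')\geq i(\sigma)$, and in case of equality the stem of $\sigma'$ is contained in that of $\sigma$. The least fiber is $K_0|_W$. If $\tau\subseteq W$ then $B_\tau\subseteq W$, so the fiber belonging to $\tau$ is a copy of $\{\varnothing\}\cup T^{n-|\tau|}(B_\tau)$. This is paired by Proposition \ref{frames}(a), with $\varnothing$ paired to a point. Hence $K|_W$ is collapsible.
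\end{proof}

For directed $P$ the split sets are the chains. Let $\mathbf{P}_j(P)$ be the free inverse system whose term at $p$ is the group of simplicial $j$-chains of the order complex of $P_{\geq p}$, and let $\mathbf{d}_j$ be the boundary map.

\begin{cor}\label{basis}
Let $n\geq1$ and let $P$ be directed, with $\cf(P)<\aleph_n$. The order complex of $P$ has a subcomplex $K_0$ of dimension at most $n$ which contains its $(n-1)$-skeleton and is collapsible on every tail. The boundaries of the $n$-faces of $K_0$ freely generate $\mathbf{d}_n\mathbf{P}_n(P)$.
\end{cor}

\begin{proof}
Take $K_0$ as above. For each $p$, the boundary map sends the $n$-chains of $K_0|_{P_{\geq p}}$ isomorphically onto the reduced $(n-1)$-cycles of the order complex of $P_{\geq p}$.
\end{proof}

This extends \cite[Theorem 4.6]{B} to directed sets. The point is the simplicial form of the basis, since abstract freeness also follows from Goblot's bound and the theorem of H\"oppner and Lenzing \cite{HL}.

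\section{Lower bounds from links}\label{lower}

Like Osofsky and Mitchell, we argue by induction on dimension, closing off a small substructure and then choosing an index beyond it. We work with chain maps into a simplex rather than with splittings of resolutions, and we lower the dimension by taking a link. This is what allows the complexes to have homology.

\subsection{Probes}
Throughout this section $R$ is a nonzero left noetherian ring and $A$ is an $R$-module. Chain complexes are $\mathbb{Z}$-graded complexes of $R$-modules. Let $C(\Sigma V;A)$ be the oriented simplicial chain complex, which is zero in negative degrees, and let $\epsilon:C_0(\Sigma V;A)\to A$ sum the coefficients. The \emph{support} of a chain is the set of vertices of the simplices occurring in it. The support of a set of chains is the union of their supports.

\begin{defin}
A \emph{probe} in $V$ is an inverse system $(X_d)_{d\in D}$ of chain complexes over a directed set, together with chain maps $\varphi_d:X_d\to C(\Sigma V;A)$ commuting with the bonding maps, such that each $X_d$ has a $0$-cycle $z$ with $\epsilon\varphi_d(z)\neq0$. Its \emph{supports} are the sets $V_d=\supp\varphi_d(X_d)$, which decrease as $d$ increases. The probe is \emph{$\kappa$-small} if each $X_d$ has $\kappa$-small total homology. It has \emph{dimension at most $n$} if each $\varphi_d$ vanishes in degree $n+1$.
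\end{defin}

\begin{prop}\label{probe}
Let $\kappa$ be an infinite regular cardinal and let $n\geq0$. The supports of a $\kappa$-small probe of dimension at most $n$ have piercing number less than $\kappa^{+n}$.
\end{prop}

For $Y\subseteq V$, let $\pi:C(\Sigma V;A)\to C(\Sigma Y;A)$ be the graded map deleting all simplices not contained in $Y$, and define the \emph{link operator} $\ell=\pi\partial-\partial\pi$. It sends $\langle v,y_0,\dots,y_j\rangle$ to $\langle y_0,\dots,y_j\rangle$ when $j\geq0$ and $v$ is the only vertex outside $Y$, and it kills all simplices not of this form. Clearly $\partial\ell=-\ell\partial$, and $\epsilon\ell=\epsilon\pi\partial$ on $1$-chains.

\begin{lem}\label{link}
Let $g:Z\to X$ and $\varphi:X\to C(\Sigma V;A)$ be chain maps, and let $X'\subseteq X$ be a subcomplex such that $X/X'$ is exact. Suppose that $\varphi(X')$ is supported in $Y$ and that $\varphi g(Z)$ is supported in $V\setminus Y$. Put
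\[
\hat X_j=Z_j\oplus(X/X')_{j+1},\qquad\partial(z,\bar h)=(\partial z,\,\overline{gz}-\partial\bar h),\qquad\hat\varphi(z,\bar h)=\ell\varphi(h).
\]
Then $\hat\varphi:\hat X\to C(\Sigma Y;A)$ is a chain map, and:
\begin{enumerate}
\item $\hat X$ has the same homology as $Z$;
\item $\supp\hat\varphi(\hat X)\subseteq Y\cap\supp\varphi(X)$;
\item if $\varphi$ vanishes in degree $n+1$, then $\hat\varphi$ vanishes in degree $n$;
\item for each $0$-cycle $z$ of $Z$ there is a $0$-cycle $\hat z$ of $\hat X$ with $\epsilon\hat\varphi(\hat z)=-\epsilon\varphi g(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\ell$ kills $\varphi(X')$, so $\hat\varphi$ is well defined. It also kills $\varphi g(Z)$, so
\[
\hat\varphi\partial(z,\bar h)=-\ell\partial\varphi(h)=\partial\hat\varphi(z,\bar h).
\]
The projection $\hat X\to Z$ is surjective with exact kernel, which gives (1). Items (2) and (3) are immediate. For (4), write $gz=x'+\partial h$ with $x'\in X'$, and let $\hat z=(z,\bar h)$. This is a cycle, and
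\[
\epsilon\hat\varphi(\hat z)=\epsilon\pi\varphi(gz-x')=-\epsilon\varphi(x')=-\epsilon\varphi(gz).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{probe}]
Let $n=0$. Fix $d_0\in D$ and fewer than $\kappa$ cycles generating $H_0(X_{d_0})$. Let $Y$ be the support of their images, so that $|Y|<\kappa$. As $\varphi_{d_0}$ kills $0$-boundaries, the image of every $0$-cycle of $X_{d_0}$ is supported in $Y$. Given $d$, take $e\geq d,d_0$ and a $0$-cycle of $X_e$ with nonzero image. The support of that image is a nonempty subset of $Y\cap V_d$.

Now let $n\geq1$ and put $\lambda=\kappa^{+(n-1)}$, a regular cardinal. Suppose that no set of size at most $\lambda$ meets every $V_d$.

A \emph{fragment} consists of a set $D'\subseteq D$ of size at most $\lambda$ and subcomplexes $X'_d\subseteq X_d$ for $d\in D'$, each generated by at most $\lambda$ elements, which are preserved by the bonding maps. Its support $\bigcup_{d\in D'}\supp\varphi_d(X'_d)$ has size at most $\lambda$. Build a continuous increasing sequence of fragments $(D^\alpha,X^\alpha)$ for $\alpha<\lambda$, with supports $Y^\alpha$, such that:
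\begin{enumerate}
\item[(i)] any two elements of $D^\alpha$ have an upper bound in $D^{\alpha+1}$;
\item[(ii)] for $d\in D^\alpha$, every homology class of $X_d$ is represented in $X_d^{\alpha+1}$, and every element of $X_d^\alpha$ which bounds in $X_d$ bounds in $X_d^{\alpha+1}$;
\item[(iii)] some $d_\alpha\in D^{\alpha+1}$ satisfies $V_{d_\alpha}\cap Y^\alpha=\varnothing$.
\end{enumerate}
Each step needs at most $\lambda$ new indices and generators. For (ii) this uses smallness, and the fact that over a noetherian ring every submodule of a $\lambda$-generated module is $\lambda$-generated. Item (iii) is possible by our supposition.

Let $(D',X')$ be the union of these fragments, and let $Y=\bigcup_\alpha Y^\alpha$. Then $D'$ is directed, and $X_d/X'_d$ is exact for $d\in D'$. Since $|Y|\leq\lambda$, there is $d^*\in D$ with $V_{d^*}\cap Y=\varnothing$. The set
\[
\hat D=\{(d,e)\in D'\times D\mid e\geq d\text{ and }e\geq d^*\}
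\]
is directed under the product order. For $(d,e)\in\hat D$, apply Lemma \ref{link} to the bonding map $X_e\to X_d$, the map $\varphi_d$ and the subcomplex $X'_d$. The formulas of the lemma commute with bonding maps. So we obtain a $\kappa$-small probe in $Y$ of dimension at most $n-1$, whose support at $(d,e)$ is contained in $V_d\cap Y$.

By induction, some subset of $Y$ of size less than $\lambda$ meets $V_d$ for every $d\in D'$. By regularity this subset lies in some $Y^\alpha$, contradicting (iii).
\end{proof}

\subsection{Consequences for complexes}
\begin{proof}[Proof of Theorem B, $(2)\Rightarrow(3)\Rightarrow(1)$]
A subset of a directed set is cofinal exactly when it meets every principal tail. So the restrictions in (2) form a family as in (3); note that a point of a simplicial complex may be replaced, for piercing subcomplexes, by any vertex of its carrier.

Let $K$ be a CW complex as in (3), with vertex set $V$. For a cell $e$, let $V(e)$ be the vertex set of the least subcomplex containing $e$. Each $\Sigma V(e)$ is acyclic. So by induction on dimension there is a chain map $\varphi$ from the cellular chains of $K$ to $C(\Sigma V;R)$ which fixes the vertices and has $\supp\varphi(e)\subseteq V(e)$. The restrictions of $\varphi$ to the members of the family form a $\kappa$-small probe of dimension at most $n$, and its supports are their vertex sets. Proposition \ref{probe} gives $\mu<\kappa^{+n}$.
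\end{proof}

\begin{proof}[Completion of the proof of Theorem A]
Clearly (2) implies (3). Let $K$ witness (3) over a field $R$. Let $a_1,\dots,a_k$ be any pairwise incompatible elements, so that the tails $E_i=P_{\geq a_i}$ are disjoint. Fix $p\in E_1$, and put $W_1=P_{\geq p}$ and $W_i=E_i$ for $i\geq2$. Let $q$ be the simplicial map from $K|_{W_1\cup\dots\cup W_k}$ to $\Sigma\{1,\dots,k\}$ which sends $W_i$ to $i$.

For nonempty $s\subseteq\{1,\dots,k\}$, put $K_s=K|_{\bigcup_{i\in s}W_i}$. Let $X^s$ be the quotient of $C(K_s;R)$ by the span of the faces missing some $W_i$ with $i\in s$. We claim that $q$ induces a homology isomorphism from $X^s$ to $C(\Sigma s,\partial\Sigma s;R)$, which is one copy of $R$ in degree $|s|-1$. Indeed, $q:K_s\to\Sigma s$ is a homology isomorphism, since both complexes are acyclic. Filter the chains on both sides by the number of parts a face meets. By induction on $|s|$, the map is a homology isomorphism on each graded piece below the top one. The five lemma gives the claim.

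In particular $X^{\{1,\dots,k\}}\neq0$, so $k-1\leq n$. Thus $c(P)$ is finite, and we may take $k=c(P)$. By Lemma \ref{decomposition} we may assume that $E_1$ is directed of cofinality $\aleph_\xi$.

Let $X_p$ be $X^{\{1,\dots,k\}}$ with degrees lowered by $k-1$. These complexes form an inverse system over $E_1$ under inclusion. Define $\varphi_p:X_p\to C(\Sigma E_1;R)$ by
\[
\varphi_p\langle x_0,\dots,x_j,v_2,\dots,v_k\rangle=\langle x_0,\dots,x_j\rangle\qquad(x_0,\dots,x_j\in W_1,\ v_i\in W_i),
\]
and let $\varphi_p$ kill each face with at least two vertices in some $W_i$ with $i\geq2$. This is a chain map, because the boundary of a killed face has either no surviving terms or two which cancel. By the claim, the homology of $X_p$ is concentrated in degree $0$, and $\epsilon\varphi_p$ maps it isomorphically to $R$.

We thus have an $\aleph_0$-small probe of dimension at most $n-k+1$, with $V_p\subseteq P_{\geq p}$. By Proposition \ref{probe}, $\cf(E_1)<\aleph_{n-k+1}$. That is, $\xi+k\leq n$.
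\end{proof}

On ordinals the link lemma gives more.

\begin{cor}\label{ordinals}
Let $n\geq1$, let $\mu\geq\aleph_n$ be regular, and let $K$ be a simplicial complex on $\mu$ of dimension at most $n$. Over any field, some $K|_{[\alpha,\mu)}$ has a Betti number equal to $\mu$.
\end{cor}

\begin{proof}
Suppose not. Closing off as in (ii) above, we find a club of $\delta<\mu$ such that $K|_{[\alpha,\delta)}\subseteq K|_{[\alpha,\mu)}$ is a homology isomorphism for all $\alpha<\delta$. Choose such a $\delta$ of cofinality $\aleph_{n-1}$. For each $\alpha<\delta$, apply Lemma \ref{link} with $X'\subseteq X$ the chain complexes of these two restrictions, with $Z$ spanned by the vertex $\delta$, with $g$ and $\varphi$ the inclusions, and with $Y=[0,\delta)$. We obtain an $\aleph_0$-small probe over $\delta$ of dimension at most $n-1$, whose support at $\alpha$ lies in $[\alpha,\delta)$. Proposition \ref{probe} gives $\cf(\delta)<\aleph_{n-1}$, a contradiction.
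\end{proof}

\section{Mitchell's theorem for filtered categories}\label{filtered}

Let $\cC$ be a small filtered category. For an object $c$, let $Q_c$ be the set of arrows with domain $c$, quasi-ordered by letting $f\leq g$ if $g=hf$ for some $h$. It is directed. These quasi-orders detect the cofinality of $\cC$.

\begin{lem}\label{coslice}
Let $\lambda$ be an infinite regular cardinal. Suppose that every object has an arrow to an object $c$ for which $Q_c$ has a cofinal subset of size less than $\lambda$. Then $\cf(\cC)<\lambda$.
\end{lem}

\begin{proof}
If $f:b\to c$ and $B$ is cofinal in $Q_c$, then $Bf$ is cofinal in $Q_b$. So every $Q_b$ has a cofinal subset of size less than $\lambda$.

Suppose $\lambda>\omega$. Closing off in $\omega$ steps, we find a filtered subcategory $\cD$ with fewer than $\lambda$ arrows which contains a cofinal subset of $Q_d$ for each of its objects $d$. Given any object $c$, choose $d$ in $\cD$ and arrows $c\to b\leftarrow d$. Some arrow $d\to d'$ of $\cD$ factors through $b$, so $c$ has an arrow to $d'$. Two parallel arrows into an object $d$ of $\cD$ are merged by some $g\in Q_d$, hence by an arrow of $\cD$ above $g$. So $\cD$ is cofinal.

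Suppose $\lambda=\omega$. Then each $Q_c$ has a greatest element. Let $d$ be the codomain of one such element. As above, every object has an arrow to $d$. Let $g:d\to d'$ be greatest in $Q_d$, choose $r:d'\to d$, and put $e=rg$. Then $e$ merges every parallel pair into $d$. In particular $ee=e$, and $\{1_d,e\}$ is a cofinal filtered subcategory.
\end{proof}

We also need a version of Deligne's reduction of filtered categories to directed sets \cite[I.8.1.6]{SGA}.

\begin{lem}\label{deligne}
If $\mu$ is infinite and $\cD$ is a filtered category with at most $\mu$ arrows, there is a cofinal functor $u:([\mu]^{<\omega},\subseteq)\to\cD$.
\end{lem}

\begin{proof}
List the objects as $b_\alpha$ for $\alpha<\mu$, allowing repetitions. Define $u(t)$ by recursion on $|t|$. Once $u(s)$ is defined, list the parallel pairs into it, using $\mu\setminus s$ as index set. Let $u(t)$ be a cocone over the finite diagram $(u(s))_{s\subsetneq t}$ such that, for each $\alpha\in t$, there is an arrow $b_\alpha\to u(t)$ and the arrow $u(t\setminus\{\alpha\})\to u(t)$ merges the pair with index $\alpha$. These are finitely many requirements, so they can be met.
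\end{proof}

The next theorem, with $R=S$ and $\mathbf{M}=\mathbf{N}$, is the implication $(4)\Rightarrow(1)$ of Theorem B.

\begin{thm}\label{systems}
Let $R\to S$ be a ring homomorphism with $R$ left noetherian, and let $\kappa$ be an infinite regular cardinal. Let $\mathbf{N}$ be an inverse system of $S$-modules over $\cC$ of projective dimension at most $n$. If $\mathbf{N}$ has a subsystem $\mathbf{M}$ of $\kappa$-small $R$-modules which is not pro-zero, then $\cf(\cC)<\kappa^{+n}$.
\end{thm}

\begin{proof}
There is an object $c$ with $\mathbf{M}(f)\neq0$ for all $f\in Q_c$. Any object receiving an arrow from $c$ has the same property, so every object has an arrow to one with this property. By Lemma \ref{coslice}, it suffices to fix such a $c$ and find a cofinal subset of $V=Q_c$ of size less than $\kappa^{+n}$.

Let $A=\mathbf{N}(c)$. Define an inverse system of chain complexes by
\[
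\mathbf{G}(b)=\prod_{f:c\to b}C(\Sigma V_{\geq f};A),\qquad(\mathbf{G}(h)x)_f=x_{hf}.
\]
Each $\Sigma V_{\geq f}$ is acyclic, so the maps $\epsilon$ make $\mathbf{G}$ a resolution of the system $b\mapsto\prod_{f:c\to b}A$. The system $\mathbf{N}$ maps to the latter by $x\mapsto(\mathbf{N}(f)x)_f$.

Let $\mathbf{F}$ be a projective resolution of $\mathbf{N}$ over $S$ of length at most $n$, and let $\mathbf{X}$ be any projective resolution of $\mathbf{M}$ over $R$. The comparison theorem lifts the inclusion $\mathbf{M}\subseteq\mathbf{N}$ and the map just defined to chain maps $\mathbf{X}\to\mathbf{F}\to\mathbf{G}$. The coordinates of their composite are chain maps
\[
\varphi_f:\mathbf{X}(b)\to C(\Sigma V_{\geq f};A)\qquad(f:c\to b)
\]
with $\varphi_f\circ\mathbf{X}(h)=\varphi_{hf}$. They vanish in degree $n+1$, since they factor through $\mathbf{F}$. The total homology of $\mathbf{X}(b)$ is $\mathbf{M}(b)$, and on it $\epsilon\varphi_f$ induces the nonzero map $\mathbf{M}(f)$.

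The coslice category $c/\cC$ is filtered and has $V$ as its set of objects. Take a cofinal functor $u$ to it from a directed set $D$, by Lemma \ref{deligne}. The maps $\varphi_{u(d)}$ form a $\kappa$-small probe of dimension at most $n$, with $V_d\subseteq V_{\geq u(d)}$. By Proposition \ref{probe}, some set of size less than $\kappa^{+n}$ meets every $V_d$. Such a set is cofinal in $Q_c$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $S$ be a nonzero ring. If $\mathbf{\Delta}(S)$ has projective dimension at most $n$, apply Theorem \ref{systems} with $R=\mathbb{Z}$, $\kappa=\aleph_0$ and $\mathbf{M}=\mathbf{\Delta}(\mathbb{Z}\cdot1_S)$. It gives $\xi<n$, which is the lower bound.

For the upper bound, suppose first that $\xi=-1$. A finite cofinal filtered subcategory has a cocone $(e_b:b\to d)$ over its identity functor. The arrow $e_d$ is idempotent, and $e_d\circ\cC(c,d)$ is a singleton for every $c$. So $\mathbf{\Delta}(S)$ is a direct summand of $S[\cC(-,d)]$.

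Suppose $0\leq\xi<\omega$. Lemma \ref{deligne} gives a cofinal functor $u$ from $D=[\omega_\xi]^{<\omega}$ to $\cC$. Take $K_0$ on $D$ from Corollary \ref{basis}, with $n=\xi+1$. The chain complexes of its principal tails form a free resolution of $\mathbf{\Delta}(\mathbb{Z})$ over $D$. Tensor this resolution over $D$ with the covariant functor $S[\cC(c,u(-))]$. The result has
\[
\bigoplus_{\sigma\in K_0,\ |\sigma|=j+1}S[\cC(c,u(\min\sigma))]
\]
in degree $j$, and it computes the derived colimits of that functor. Directed colimits are exact and $u$ is cofinal, so its homology is $S$, in degree $0$. Letting $c$ vary, we obtain a free resolution of $\mathbf{\Delta}(S)$ of length at most $\xi+1$.
\end{proof}

\section{Beyond the first omega alephs}\label{sharp}

It remains to show that the bound in Theorem B is attained. Fix an infinite regular cardinal $\kappa$.

\begin{defin}
A \emph{labeled complex over a set $B$} is a CW complex $K$ with a finite set $\lab(e)\subseteq B$ assigned to each cell $e$, such that for each finite $t\subseteq B$ the cells with $t\subseteq\lab(e)$ form a subcomplex $K_t$. It is \emph{thin} if each $K_t$ has fewer than $\kappa$ components, all of them contractible.
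\end{defin}

We want thin complexes in which no $K_t$ is empty. For the induction we need to prescribe a quotient of the system of components.

\begin{lem}\label{thin}
Let $|B|<\kappa^{+n}$, and let $(Z_t)$ be an inverse system of sets of size less than $\kappa$, indexed by $[B]^{<\omega}$. There are a thin labeled complex $K$ over $B$ of dimension at most $n$ and surjections $\eta_t:\pi_0(K_t)\to Z_t$ commuting with the bonding maps.
\end{lem}

\begin{proof}
Write $z|_t$ for the image in $Z_t$ of $z\in Z_s$, where $t\subseteq s$. For $n=0$, take one vertex $(s,z)$ with label $s$ for each $s$ and each $z\in Z_s$, and let $\eta_t(s,z)=z|_t$. By regularity there are fewer than $\kappa$ vertices.

Let $n\geq1$. We may assume that $B$ is a cardinal $\mu\leq\kappa^{+(n-1)}$. We construct an increasing sequence of solutions $(K^\beta,\eta^\beta)$ for the systems $(Z_t)_{t\subseteq\beta}$, for $\beta\leq\mu$. We require that for $t\subseteq\beta\leq\gamma$ the inclusion $K_t^\beta\subseteq K_t^\gamma$ be a homotopy equivalence commuting with the maps to $Z_t$. Let $K^0$ be the discrete set $Z_\varnothing$, with empty labels. At limit stages take unions; the requirement persists by compactness and Whitehead's theorem.

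Given $K^\beta$ with $\beta<\mu$, define an inverse system over $[\beta]^{<\omega}$ by
\[
Z'_s=\{(x,z)\in\pi_0(K^\beta_s)\times Z_{s\cup\{\beta\}}\mid\eta^\beta_s(x)=z|_s\}.
\]
Its terms have size less than $\kappa$, and $|\beta|<\kappa^{+(n-1)}$. By induction there are a thin labeled complex $L$ over $\beta$ of dimension at most $n-1$ and compatible surjections $(\chi_s,\zeta_s):\pi_0(L_s)\to Z'_s$.

There is a cellular map $f:L\to K^\beta$ sending each component $\Gamma$ of each $L_s$ into $\chi_s(\Gamma)$. We define it skeleton by skeleton. Let $e$ be a cell with label $s$, lying in the component $\Gamma$ of $L_s$. If $e$ is a vertex, send it to a vertex of $\chi_s(\Gamma)$. Otherwise its boundary has already been mapped into $\chi_s(\Gamma)$, which is contractible, so $f$ extends cellularly over $e$ with values there. The requirements for $t\subseteq s$ follow from compatibility of the maps $\chi_t$.

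Let $K^{\beta+1}$ be the mapping cylinder of $f$, with $L\times\{0\}$ glued to $K^\beta$. It has dimension at most $n$. For each cell $e$ of $L$, put
\[
\lab(e\times(0,1))=\lab(e),\qquad\lab(e\times\{1\})=\lab(e)\cup\{\beta\}.
\]
For $s\subseteq\beta$, the complex $K_s^{\beta+1}$ is the mapping cylinder of $L_s\to K_s^\beta$. So it deformation retracts to $K_s^\beta$, and this defines $\eta_s^{\beta+1}$. The complex $K^{\beta+1}_{s\cup\{\beta\}}$ is $L_s\times\{1\}$, and we put $\eta^{\beta+1}_{s\cup\{\beta\}}=\zeta_s$. This map is surjective because $\eta_s^\beta$ and $(\chi_s,\zeta_s)$ are. The inclusion $K^{\beta+1}_{s\cup\{\beta\}}\subseteq K^{\beta+1}_s$ induces $\chi_s$ on components, so compatibility follows from the definition of $Z'_s$. Finally, take $K=K^\mu$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem B]
Let $\mu<\kappa^{+n}$ be infinite. Apply Lemma \ref{thin} with $B=\mu$ and every $Z_t$ a singleton. Then each $K_t$ is nonempty and $\kappa$-small.

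The cellular chain complexes of the $K_t$ form a free resolution of length at most $n$ of the system $t\mapsto H_0(K_t;R)$. The terms of this system are $\kappa$-small, and its bonding maps are nonzero. Since $\cf([\mu]^{<\omega})=\mu$, this proves (4).

For (2), we first replace $K$ by a labeled simplicial complex $L$ of dimension at most $n$, with a map $L\to K$ restricting to a homotopy equivalence $L_t\to K_t$ for every $t$. This is the standard construction of \cite[Theorem 2C.5]{Hatcher}, carried out with labels. Suppose it has been done for the $(j-1)$-skeleton, and let $e$ be a $j$-cell with label $s$. Up to homotopy in the $(j-1)$-skeleton of $K_s$, the attaching map of $e$ lifts to a simplicial map from a triangulated sphere into the part of $L_s$ already built. Attach its simplicial mapping cone, give the new simplices the label $s$, and map the cone to $K_s$ by the homotopy and the characteristic map of $e$. The gluing lemma for homotopy equivalences applies for each $t$.

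Let $P$ be the set of nonempty simplices of $L$, and let $L'$ be the barycentric subdivision of $L$, a simplicial complex on $P$. For $p\in P$ choose a finite set $t_p$ with $\lab(p)\subsetneq t_p\subseteq\mu$, and declare
\[
p<q\quad\text{if and only if}\quad t_p\subseteq\lab(q).
\]
This relation is transitive and irreflexive. It is directed because no $L_t$ is empty. One simplex from each $L_t$ gives a cofinal set, and the labels of any cofinal set cover $\mu$. Hence $\cf(P)=\mu$.

The complex $L'|_{P_{\geq p}}$ consists of the subdivision of $L_{t_p}$ and some faces containing the vertex $p$. A simplex of $L$ containing $p$ has its label contained in $\lab(p)$, so it is not in $L_{t_p}$. The additional faces therefore involve only subsimplices of $p$, and there are finitely many of them. So $L'|_{P_{\geq p}}$ is $\kappa$-small, which proves (2). The remaining implications were proved in Sections \ref{lower} and \ref{filtered}.
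\end{proof}

\section{Conclusion}\label{conclusion}

For acyclic tails, the least possible dimension depends only on cofinality and cellularity. Once infinite Betti numbers are allowed, Theorem B identifies the attainable cofinalities, but directed sets of equal cofinality can behave differently. For example, some directed set of cofinality $\aleph_1$ carries a graph whose principal tails have countable homology, while by Corollary \ref{ordinals} the ordinal $\omega_1$ does not.

\begin{quest}
For a given directed set $P$ and uncountable regular $\kappa$, what is the least dimension of a complex on $P$ with $\kappa$-small principal tails?
\end{quest}

Filtered categories are not the only connected categories over which colimits of abelian groups are exact \cite{IM}. Our proof of Lemma \ref{coslice} needs arrows which merge parallel pairs, and we do not know the answer to the following.

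\begin{quest}
Does Theorem C hold for every connected small category with exact colimits, if cofinality is read as the least size of a presentation of $\mathbf{\Delta}(\mathbb{Z})$?
\end{quest}

Finally, Theorem A shows that requiring a complete skeleton never affects the existence of a tail-acyclic complex. It does not decide whether a \emph{given} acyclic complex can be enlarged to an acyclic one with a complete skeleton without raising its dimension, which is \cite[Question 9.5]{B}.

\end{document}
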